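\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cc}{\mathbf C}
\newcommand{\D}{\mathbb D}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Dirichlet and Neumann problems with parameter]{Planar Dirichlet and
Neumann problems with parameter: a short proof}
\author{Claude}
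\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertrand and Gong determined the regularity, up to the boundary and in the
parameter, of solutions of the Dirichlet and Neumann problems on a family of
planar domains. We give a short proof of their theorem for continuous,
H\"older and real analytic data. It uses the holomorphic dependence of the
Cauchy transform on the embedding and the invariance of one integral equation
under translation along the boundary. The proof also applies to the H\"older
spaces in which they left the question open. We add an elementary proof of
their theorem that the local reflection principle fails with parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix an integer $k\ge0$ and a number $0<\alpha<1$. Let $\Om\subset\cc$ be a
bounded domain with $C^{k+1+\alpha}$ boundary, and for $\la\in I=[0,1]$ let
$\Gamma^\la$ embed $\ov\Om$ onto $\ov{\Om^\la}\subset\cc$. Given real functions
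$f^\la,g^\la$ on $\pd\Om^\la$, consider the problems
\begin{gather}
\Delta u^\la=0\ \text{ in }\Om^\la,\qquad u^\la=f^\la\ \text{ on }\pd\Om^\la;
\label{dp}\\
\Delta v^\la=0\ \text{ in }\Om^\la,\qquad
\pd_\nu v^\la=g^\la\ \text{ on }\pd\Om^\la,\qquad
\int_{\pd\Om^\la}v^\la\,d\sigma=0.\label{np}
\end{gather}
Solutions are required to be continuous up to the boundary. Here $d\sigma$ is
arc length, $\nu$ is the outer unit normal, and $\pd_\nu v(w)$ is the limit of
$(v(w)-v(w-\delta\nu))/\delta$ as $\delta\to0^+$. The following is a model case
of the main result, Theorem~\ref{main}.

\begin{prop}\label{model}
Let $j\ge0$ and $0\le l\le k+1$ be integers. Suppose that $\Gamma^\la$,
$f^\la\circ\Gamma^\la$ and $g^\la\circ\Gamma^\la$ are $C^j$ functions of $\la$
with values in $C^{k+1+\alpha}(\ov\Om)$, $C^{l+\alpha}(\pd\Om)$ and
$C^{k+\alpha}(\pd\Om)$, respectively, and that $\int g^\la\,d\sigma=0$. Then
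$u^\la\circ\Gamma^\la$ and $v^\la\circ\Gamma^\la$ are $C^j$ functions of $\la$
with values in $C^{l+\alpha}(\ov\Om)$ and $C^{k+1+\alpha}(\ov\Om)$,
respectively.
\end{prop}

Theorem~\ref{main} also treats continuous data, real analytic data, exterior
domains, and families that are only bounded in the top H\"older norm. It implies
the main theorem of Bertrand and Gong \cite[Theorem 9.2]{BG}, and
Proposition~\ref{model} answers the problem posed in their introduction. Their
second theorem \cite[Theorem 1.2]{BG} shows that the analytic statement cannot be
localized. We prove it too.

\begin{thm}\label{nrefl}
Let $\D$ be the unit disc. There is a map $\Gamma\in C^\infty(\ov\D\times I)$,
real analytic at $(1,0)$, with the following properties. Each
$\Gamma(\cdot,\la)$ embeds $\ov\D$ onto a closed domain $\ov{\Om^\la}$, and there
are no Riemann mappings $R(\cdot,\la)\colon\ov{\Om^\la}\to\ov\D$ for which
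$R(\Gamma(z,\la),\la)$ is real analytic at $(1,0)$.
\end{thm}

The proof in \cite{BG} follows Kellogg's method. It estimates mixed derivatives
of the kernels, follows the null spaces of four integral operators as $\la$
varies, and differentiates the integral equations. Shi \cite{Sh} treated oblique
derivative problems in the same setting. For data with enough derivatives one can
instead pull the Laplacian back to $\Om$ and invoke Schauder theory; see
\cite[Appendix A]{RW} for smooth families. The standard Schauder estimates,
however, do not cover Dirichlet data of class $C^0$ or $C^\alpha$.

The work closest to ours concerns analytic dependence on the boundary. For the
Cauchy integral this goes back to Calder\'on and to Coifman and Meyer \cite{CM}.
In H\"older spaces it is due to Lanza de Cristoforis and Preciso \cite{LP}. See
\cite{LR,HS,DLM} for layer potentials, and \cite{La} for the Dirichlet problem.
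The idea of deducing dependence on a parameter from analyticity in the embedding
belongs to these works, although we use none of their results.

Our argument rests on three observations. First, the Cauchy transform is
holomorphic in the embedding itself, so a bound for the transform also bounds all
its derivatives in the embedding. Second, the double layer operator is then
compact, being a norm limit of operators with smooth kernels, at the price of
lowering the H\"older exponent. Third, translation along the boundary is just
another variation of the embedding. This restores the exponent, with uniform
bounds, and it also gives real analyticity up to the boundary. The last device is
a form of Nirenberg's method of translations and of Angenent's parameter trick
\cite{An}. The finite rank terms with which we remove null spaces are classical;
see \cite{Mus}. We use no Schauder theory and no existence or regularity theorem
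for boundary value problems.

Section~\ref{sec2} defines the function spaces and reduces statements about
families to statements about operators. Section~\ref{sec3} estimates the Cauchy
transform. In section~\ref{sec4} we solve the integral equations and construct
the solution operators, and section~\ref{sec5} transfers them to exterior
domains. Theorems~\ref{main} and~\ref{nrefl} are proved in section~\ref{sec6}.

\section{H\"older spaces with parameter}\label{sec2}

Write $|\cdot|_r$ for the $C^r$ norm. Throughout, $0<\beta<\alpha$ and $l$ is an
integer with $0\le l\le k+1$. We give $\pd\Om$ its standard orientation and view
a function $\var$ on $\pd\Om$ as a periodic function of the arc length $s$ on
each component. Put $\var'=d\var/ds$ and $\var_t(s)=\var(s+t)$. The next lemma is
standard.

\begin{lemma}\label{trans}
For each $t_0>0$ there is a constant $C$ such that
\begin{gather}
|\var_t-\var|_{l+\beta}\le C|t|^{\alpha-\beta}|\var|_{l+\alpha},\label{t1}\\
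|\var|_{l+\alpha}\le C\Bigl(|\var|_{l+\beta}
+\sup_{0<t<t_0}t^{\beta-\alpha}|\var_t-\var|_{l+\beta}\Bigr).\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to take $l=0$. The first inequality follows from
$|\var_{t+t'}-\var_t-\var_{t'}+\var|_0\le2|\var|_\alpha\min(|t|,|t'|)^\alpha$.
Let $M$ be the supremum in \eqref{t2} and let $\omega(t)=|\var_t-\var|_0$. For
$0<t<t_0$ we have $|\var_{2t}-2\var_t+\var|_0\le Mt^\alpha$, and hence
$\omega(t)\le\frac12\omega(2t)+\frac12Mt^\alpha$. Iterate this until
$2^nt\ge t_0$. Since $\alpha<1$, we get $\omega(t)\le C(|\var|_0+M)t^\alpha$.
\end{proof}

We recall the spaces of \cite{BG}. Let $X$ be $\ov\Om$ or $\pd\Om$, and set
$\cC_*^{r,j}(X)=C^j(I,C^r(X))$. Let $\cB_*^{l+\alpha,j}(X)$ consist of those
$h\in\cC_*^{l,j}(X)$ for which $|\pd_\la^ih^\la|_{l+\alpha}$ is bounded for
$0\le i\le j$. By interpolation,
\begin{equation}\label{incl}
\cC_*^{l+\alpha,j}\subset\cB_*^{l+\alpha,j}\subset\cC_*^{l+\beta,j}.
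\end{equation}
The letter $\cX$ stands for either $\cB$ or $\cC$. For $j\le l$ put
\begin{equation}\label{unstar}
\cX^{l+\alpha,j}=\bigcap_{i=0}^j\cX_*^{l-i+\alpha,i}.
\end{equation}
A family $h^\la$ of functions on $\ov{\Om^\la}$ or $\pd\Om^\la$ is said to lie in
one of these spaces if $h^\la\circ\Gamma^\la$ does.

An \emph{embedding} is an injective $C^1$ map $\Gamma\colon\ov\Om\to\cc$ with
nonvanishing Jacobian. We always write $\gamma=\Gamma|_{\pd\Om}$ and
$D=\Gamma(\Om)$. Since our assertions are local in $\la$, we work near one
embedding $\Gamma_0\in C^{k+1+\alpha}(\ov\Om)$. After a complex conjugation we
may assume that it preserves orientation. Number the components
$L_0,\dots,L_m$ of $\pd\Om$ so that $\gamma_0(L_0)$ is the outer boundary. For
$i\ge1$ fix a point $a_i$ inside the curve $\gamma_0(L_i)$.

Let $V$ be an open ball about $\Gamma_0$ in $C^1(\ov\Om)$. We take it so small
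that, for some $c>0$ and all $\Gamma\in V$,
\begin{equation}\label{bilip}
|\Gamma(z)-\Gamma(\zeta)|\ge c|z-\zeta|,\qquad
\Bigl|\frac{\Gamma-a_i}{\Gamma_0-a_i}-1\Bigr|<\frac12,\qquad
\Bigl|\frac{\gamma'}{\gamma_0'}-1\Bigr|<\frac12.
\end{equation}
Then every $\Gamma\in V$ is an orientation preserving embedding, $\gamma(L_0)$ is
the outer boundary of $D$, and $a_i$ lies inside $\gamma(L_i)$. The set
$V^\alpha=V\cap C^{k+1+\alpha}(\ov\Om)$ is open in the complex Banach space
$C^{k+1+\alpha}(\ov\Om)$. Everything we prove for the exponent $\alpha$ also
holds for $\beta$, with the same $V$.

Call a subset of $V^\alpha$ \emph{controlled} if it is bounded in
$C^{k+1+\alpha}$ and compact in $C^1$. Such a set is compact in $V^\beta$. Call a
map from $V^\alpha$ to a Banach space \emph{regular} if it is real analytic and
if it and each of its Fr\'echet derivatives are bounded on every controlled set.
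Regularity is preserved by bounded real linear and bilinear operations. The
inverse of a regular family of invertible operators is regular as soon as it is
bounded on controlled sets, because $d(A^{-1})=-A^{-1}(dA)A^{-1}$.

\begin{lemma}\label{hol}
Let $Y$ be a complex Banach space, and let $Z$ be a H\"older space or a space of
bounded functions with the sup norm. Let $\Phi\colon V^\alpha\to\cL(Y,Z)$ be
bounded on bounded sets. Suppose that $(\Phi_\Gamma\var)(z)$ is holomorphic in
$\Gamma$ along complex lines, for each $\var\in Y$ and each $z$ in a set of
points that determines the elements of $Z$. Then $\Phi$ is regular.
\end{lemma}

\begin{proof}
A locally bounded Banach space valued function of one complex variable is
holomorphic if its compositions with a separating set of bounded functionals are
holomorphic \cite[Theorem 3.1]{AN}. A locally bounded map that is holomorphic
along complex lines is analytic \cite[\S8]{Muj}. So $\Phi$ is analytic. A
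controlled set has positive $C^1$ distance from the complement of $V$. Hence
$\Phi$ is uniformly bounded on balls of a fixed radius in $C^{k+1+\alpha}$ about
the points of that set, and Cauchy's inequalities bound its derivatives there.
\end{proof}

With $Y=\cc$, the lemma applies to $\log\frac{\Gamma-a_i}{\Gamma_0-a_i}$,
$\frac{\gamma'}{\gamma-a_i}$ and $(\gamma'/\gamma_0')^{1/2}$. Therefore
\begin{equation}\label{elem}
\log|\Gamma-a_i|\in C^{k+1+\alpha}(\ov\Om),\qquad
\theta_i=\IM\frac{\gamma'}{\gamma-a_i}\in C^{k+\alpha}(\pd\Om),\qquad
|\gamma'|\in C^{k+\alpha}(\pd\Om)
\end{equation}
are regular functions of $\Gamma$.

\begin{lemma}\label{chain}
Let $\Phi\colon V^\alpha\to\cL(C^{p+\alpha}(\pd\Om),C^{q+\alpha}(\ov\Om))$ be
regular, and suppose that it extends to a regular map when $\alpha$ is replaced
by $\beta$ throughout. If $\{\Gamma^\la\}\in\cX_*^{k+1+\alpha,j}$ takes its
values in $V$ and $\{h^\la\}\in\cX_*^{p+\alpha,j}$, then
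$\{\Phi_{\Gamma^\la}h^\la\}\in\cX_*^{q+\alpha,j}$.
\end{lemma}

\begin{proof}
For $\cX=\cC$ this is the chain rule. For $\cX=\cB$, the chain rule and
\eqref{incl} show that $\{\Phi_{\Gamma^\la}h^\la\}\in\cC_*^{q+\beta,j}$, and that
its $\la$-derivatives of order at most $j$ are finite sums of terms
\[
d^n\Phi(\Gamma^\la)[\pd_\la^{i_1}\Gamma^\la,\dots,\pd_\la^{i_n}\Gamma^\la]\,
\pd_\la^{i_0}h^\la,\qquad i_0+\dots+i_n\le j.
\]
All the arguments lie in the spaces with exponent $\alpha$. So $d^n\Phi$, which
is an iterated directional derivative, may be computed in those spaces. The set
$\{\Gamma^\la\colon\la\in I\}$ is controlled, so each term is bounded in
$C^{q+\alpha}$.
\end{proof}

\section{The Cauchy transform with parameter}\label{sec3}

For $\Gamma\in V^\alpha$ and a continuous function $\var$ on $\pd\Om$, define
\[
F\var(w)=\frac1{\pi i}\int_{\pd\Om}\frac{\var\,\gamma'\,ds}{\gamma-w}
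\quad(w\notin\pd D),\qquad T_\Gamma\var=(F\var)\circ\Gamma\quad\text{on }\Om.
\]
Thus $F1=2$ in $D$. If $\var$ is H\"older continuous, then $F\var$ extends
continuously to $\pd D$ from inside and from outside. Its boundary values are
given by Plemelj's formulae \cite[Chapter 2]{Mus}:
\begin{equation}\label{plem}
F_\pm\var(\gamma(\xi))=\pm\var(\xi)+\frac1{\pi i}\,\mathrm{p.v.}\!\int_{\pd\Om}
\frac{\var\,\gamma'\,ds}{\gamma-\gamma(\xi)}.
\end{equation}
If $\var\in C^1$, integration by parts gives
\begin{equation}\label{parts}
(F\var)'=F(\var'/\gamma').
\end{equation}
For $z\in\Om$ let $d=\dist(z,\pd\Om)$, and choose $z_*\in\pd\Om$ with
$|z-z_*|=d$. By \eqref{bilip},
\begin{equation}\label{low}
|\gamma(\zeta)-\Gamma(z)|\ge\tfrac c3(|\zeta-z_*|+d),\qquad\zeta\in\pd\Om.
\end{equation}
In the next two proofs, constants are uniform on bounded subsets of $V^\alpha$.

\begin{lemma}\label{cauchy}
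The map $T\colon V^\alpha\to\cL(C^{l+\alpha}(\pd\Om),C^{l+\alpha}(\ov\Om))$ is
regular.
\end{lemma}

\begin{proof}
For fixed $\var$ and $z\in\Om$, the integral $T_\Gamma\var(z)$ is holomorphic in
$\Gamma$. By Lemma~\ref{hol} we only need the classical bound for $T_\Gamma$. In
$D$ we have $F\var=2\var(z_*)+F(\var-\var(z_*))$. So \eqref{low} gives
\[
|T_\Gamma\var(z)|\le C|\var|_\alpha,\qquad
|\nabla T_\Gamma\var(z)|\le C|\var|_\alpha\int_{\pd\Om}
(|\zeta-z_*|+d)^{\alpha-2}\,ds\le C'|\var|_\alpha\,d^{\alpha-1}.
\]
By the Hardy--Littlewood lemma, these two bounds imply
$|T_\Gamma\var|_\alpha\le C|\var|_\alpha$. For $l\ge1$, \eqref{parts} gives
$\nabla T_\Gamma\var=T_\Gamma(\var'/\gamma')\,\nabla\Gamma$, and the bound follows
by induction on $l$.
\end{proof}

For real $\var$, let $U_\Gamma\var=\RE T_\Gamma\var$. This is the pull-back of the
double layer potential.

\begin{lemma}\label{double}
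The map $U\colon V^\alpha\to\cL(C^0(\pd\Om),C^0(\ov\Om))$ is regular.
\end{lemma}

\begin{proof}
Fix $\delta>0$ smaller than half the length of each $L_i$. If $\zeta\in\pd\Om$
lies at signed arc length $t$ from $z_*$ with $d<|t|<\delta$, put
$h(z,\zeta)=1/t$. For all other $\zeta$ put $h(z,\zeta)=0$. In the first case
$\gamma(\zeta)-\Gamma(z)=t\gamma'(\zeta)+O(|t|^{1+\alpha}+d)$, and hence by
\eqref{low} the kernel
\[
r_\Gamma(z,\zeta)=\frac{\gamma'(\zeta)}{\gamma(\zeta)-\Gamma(z)}-h(z,\zeta)
\]
is $O(|t|^{\alpha-1}+d\,t^{-2})$. It is $O(1/d)$ where $|t|\le d$, and it is
bounded on the rest of $\pd\Om$. Thus $\int|r_\Gamma(z,\zeta)|\,ds\le C$ for all
$z\in\Om$.

By Lemma~\ref{hol}, $R_\Gamma\var=\frac1{\pi i}\int r_\Gamma\var\,ds$ is a regular
family of operators from $C^0(\pd\Om)$ to the bounded functions on $\Om$. Since
$h$ is real, $U_\Gamma\var=\RE R_\Gamma\var$. Finally, $U_\Gamma$ takes its values
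in the closed subspace $C^0(\ov\Om)$, by Lemma~\ref{cauchy} and the density of
$C^\alpha$ in $C^0$.
\end{proof}

The boundary values $S_\gamma\var=T_\Gamma\var|_{\pd\Om}$ depend on $\Gamma$ only
through $\gamma$. Flattening the boundary locally gives a bounded linear extension
operator $E\colon C^{k+1+\alpha}(\pd\Om)\to C^{k+1+\alpha}(\ov\Om)$, and any
$\hat\gamma$ near $\gamma$ is the restriction of
$\Gamma+E(\hat\gamma-\gamma)\in V^\alpha$. So the restrictions of elements of
$V^\alpha$ form an open set $W^\alpha\subset C^{k+1+\alpha}(\pd\Om)$. On this set
$S_\gamma\in\cL(C^{l+\alpha})$ and $\RE S_\gamma\in\cL(C^0)$ are analytic
functions of $\gamma$.

\section{Integral equations for the Dirichlet and Neumann problems}\label{sec4}

From now on densities are real. Put $\av\var_i=\int_{L_i}\var\,ds$, and let $e_i$
be the characteristic function of $L_i$. We consider the operator
\[
A_\gamma\var=\RE S_\gamma\var+\sum_{i=1}^m\av\var_i\,q_i
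\]
for two choices of the $q_i$. It is called $A^D_\gamma$ if
$q_i=\log|\gamma-a_i|$, and $A^N_\gamma$ if $q_i=e_i$. Translating $\gamma$ and
$\var$ together does not change $F\var$ or $\av\var_i$. Hence, whenever $\gamma_t$
is also the restriction of an element of $V$,
\begin{equation}\label{equiv}
S_{\gamma_t}\var_t=(S_\gamma\var)_t,\qquad
A_{\gamma_t}\var_t=(A_\gamma\var)_t.
\end{equation}

\begin{prop}\label{inv}
Let $r=0$ or $r=l+\alpha$. For every $\Gamma\in V^\alpha$, both operators
$A_\gamma$ are invertible on $C^r(\pd\Om)$, and $\Gamma\mapsto A_\gamma^{-1}$ is
regular.
\end{prop}

\begin{proof}
By section~\ref{sec3} and \eqref{elem}, $\Gamma\mapsto A_\gamma$ is regular. So it
suffices to show that the inverse exists and is bounded on controlled sets.

\emph{Step 1. $A_\gamma$ is injective on $C^\beta$.} Suppose that
$A_\gamma\var=0$, and write $F=F\var$. For $A^D$, the maximum principle gives
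$\RE F+\sum\av\var_i\log|w-a_i|=0$ in $D$. Hence $F'+\sum\av\var_i/(w-a_i)=0$, and
integrating around the holes gives $\av\var_i=0$ for $i\ge1$. For $A^N$, the set
$F_+(\pd D)$ lies in finitely many vertical lines. These cannot contain the
boundary of a nonempty bounded open set, so $F$ is constant in $D$ by the open
mapping theorem. Since $\RE F_+=0$ on $\gamma(L_0)$, we again get $\av\var_i=0$
for $i\ge1$.

In both cases $F=i\kappa$ in $D$ for a real constant $\kappa$, and \eqref{plem}
gives $F_-\circ\gamma=i\kappa-2\var$. Apply the maximum principle to $\IM F$
outside $\ov D$. It shows that $F$ is constant on each component of
$\cc\setminus\ov D$, and $F=0$ on the unbounded one because $F(\infty)=0$. Thus
$\var$ is locally constant and vanishes on $L_0$. As $\av\var_i=0$ for $i\ge1$, we
get $\var=0$.

\emph{Step 2. $A_\gamma$ is invertible on $C^{l+\beta}$ and on $C^0$.} By
\eqref{plem}, $\RE S_\gamma-\mathrm{Id}$ has the kernel
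$\frac1\pi\IM\frac{\gamma'(\zeta)}{\gamma(\zeta)-\gamma(\xi)}$. If $\gamma$ is a
$C^\infty$ function of $s$, this kernel is $C^\infty$, and
$A_\gamma-\mathrm{Id}$ is compact on $C^{l+\beta}$ and on $C^0$. An arbitrary
$\gamma\in W^\alpha$ is the limit in $W^\beta$ of its mollifications, and
$A_\gamma$ is norm continuous on $W^\beta$. So $A_\gamma-\mathrm{Id}$ is compact
for this $\gamma$ too. By Step 1 and the Fredholm alternative, $A_\gamma$ is
invertible on $C^{l+\beta}$. On $C^0$ it has index zero and a closed range that
contains $C^\beta$, so it is invertible there as well.

\emph{Step 3. Uniform bounds and the exponent $\alpha$.} Let $\Gamma$ range over a
controlled set. Then $\gamma$ ranges over a compact subset of $W^\beta$. By
Step 2, $A^{-1}$ exists and is analytic near this compact set, with values in
$\cL(C^0)$ and in $\cL(C^{l+\beta})$. So it is bounded and Lipschitz on balls of a
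fixed radius about the points of the set, with uniform constants. This settles
the case $r=0$.

Let $f\in C^{l+\alpha}$ and $\var=A_\gamma^{-1}f\in C^{l+\beta}$. By \eqref{t1}
there is a uniform $t_0>0$ such that $\gamma_t$ lies in the ball about $\gamma$
for $0<t<t_0$. By \eqref{equiv} we then have $\var_t=A_{\gamma_t}^{-1}f_t$.
Therefore
\[
|\var_t-\var|_{l+\beta}\le C\bigl(|f_t-f|_{l+\beta}
+|\gamma_t-\gamma|_{k+1+\beta}|f|_{l+\beta}\bigr)
\le C't^{\alpha-\beta}|f|_{l+\alpha}.
\]
Now \eqref{t2} gives $|\var|_{l+\alpha}\le C|f|_{l+\alpha}$, uniformly on the
controlled set.
\end{proof}

For the Dirichlet problem define
\begin{equation}\label{P}
P_\Gamma f=U_\Gamma\var+\sum_{i=1}^m\av\var_i\log|\Gamma-a_i|,\qquad
\var=(A^D_\gamma)^{-1}f.
\end{equation}
For the Neumann problem we pass to the harmonic conjugate. Let $Jp$ be the
function which, on each $L_i$, is the primitive with mean zero of $p$ minus its
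mean. With $\theta_i$ as in \eqref{elem}, define
\begin{gather}
b_i=-\frac1{2\pi}\av{g|\gamma'|}_i,\qquad
p=g|\gamma'|-\sum_{i=1}^mb_i\theta_i,\qquad
\var=(A^N_\gamma)^{-1}Jp,\label{N1}\\
N_\Gamma g=-\IM T_\Gamma\var+\sum_{i=1}^mb_i\log|\Gamma-a_i|-b_0,\label{N2}
\end{gather}
where the constant $b_0$ is chosen so that
$\int_{\pd\Om}N_\Gamma g\,|\gamma'|\,ds=0$.

\begin{prop}\label{sol}
{\rm(i)} The operators
\begin{gather*}
P_\Gamma\colon C^r(\pd\Om)\to C^r(\ov\Om)\quad(r=0\text{ or }r=l+\alpha),\\
N_\Gamma\colon C^{k+\alpha}(\pd\Om)\to C^{k+1+\alpha}(\ov\Om),\qquad
N_\Gamma\colon C^0(\pd\Om)\to C^\alpha(\ov\Om)
\end{gather*}
are regular functions of $\Gamma\in V^\alpha$.

{\rm(ii)} For continuous $f$, the function $(P_\Gamma f)\circ\Gamma^{-1}$ is the
unique solution of the Dirichlet problem on $D$ with data $f\circ\gamma^{-1}$.

{\rm(iii)} For continuous $g$, the Neumann problem on $D$ with data
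$g\circ\gamma^{-1}$ is solvable if and only if $\int g|\gamma'|\,ds=0$. In that
case $(N_\Gamma g)\circ\Gamma^{-1}$ is its unique solution with boundary mean
zero.
\end{prop}

\begin{proof}
The fixed operator $J$ maps $C^{k+\alpha}$ to $C^{k+1+\alpha}$ and $C^0$ to
$C^1\subset C^\alpha$. So (i) follows from Lemmas~\ref{cauchy} and~\ref{double},
Proposition~\ref{inv} and \eqref{elem}. Part (ii) follows from the definition of
$A^D$ and the maximum principle.

For (iii), let $\var\in C^1$. Let $w$ tend to $\gamma(\xi)$ along the inner normal,
and note that $\nu=-i\gamma'(\xi)/|\gamma'(\xi)|$. By \eqref{parts},
\begin{align*}
|\gamma'(\xi)|\,\nu\cdot\nabla(-\IM F\var)(w)
&=\RE\{\gamma'(\xi)(F\var)'(w)\}\\
&=\RE F(\var')(w)+\frac1\pi\int_{\pd\Om}
\IM\frac{\gamma'(\xi)-\gamma'(\zeta)}{\gamma(\zeta)-w}\,\var'(\zeta)\,ds.
\end{align*}
The last kernel is $O(|\zeta-\xi|^{\alpha-1})$, uniformly in $w$. By
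Lemma~\ref{double} and dominated convergence, the expression tends to
$B\var'(\xi)$, where $B$ is the sum of $\RE S_\gamma$ and an operator with a weakly
singular kernel. In particular, $B-\mathrm{Id}$ is compact on $C^0$.

If $\var\in C^{1+\alpha}$, then $F\var\in C^1(\ov D)$, and the same limit equals
$(\RE S_\gamma\var)'(\xi)=(A^N_\gamma\var)'(\xi)$. By density,
$(A^N_\gamma\var)'=B\var'$ for all $\var\in C^1$. It follows that
$A^N_\gamma-\mathrm{Id}$ is compact on $C^1$. Being injective, $A^N_\gamma$ is
invertible on $C^1$.

Now suppose that $\int g|\gamma'|\,ds=0$. The integral of $\theta_i$ is $2\pi$ over
$L_0$, $-2\pi$ over $L_i$, and $0$ over the other components. So the function $p$
in \eqref{N1} has mean zero on every component, and $(Jp)'=p$. By the preceding
paragraph, $\var\in C^1$ and $|\gamma'|\,\pd_\nu(-\IM F\var)=B\var'=p$. Also
$|\gamma'|\,\pd_\nu\log|w-a_i|=\theta_i$. Hence \eqref{N2} solves the problem.

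For necessity and uniqueness, take any solution and subtract the solution just
found for its data minus their mean. The difference $v$ has a constant normal
derivative, equal to that mean. This constant is $\ge0$ at a maximum point and
$\le0$ at a minimum point, so it is zero. Then $v$ is constant by Hopf's lemma.

For completeness we recall why that lemma holds for a $C^{1+\alpha}$ boundary. Let
a nonconstant $v$ have its maximum at $0\in\pd D$, with inner normal along the
positive real axis. For large $C$, the harmonic function
$\omega=\RE(w+Cw^{1+\alpha})$ is negative on $\pd D\setminus\{0\}$ near $0$. By the
maximum principle $v(0)-v\ge\epsilon\omega$ in $D$ near $0$, for some
$\epsilon>0$. Thus $\pd_\nu v(0)\ge\epsilon$.
\end{proof}

\section{Exterior domains with parameter}\label{sec5}

Let $\Om$ and $\Om^\la$ be simply connected, and let $\Gamma^\la$ now embed
$\cc\setminus\Om$ onto $\cc\setminus\Om^\la$. The exterior problems are \eqref{dp}
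and \eqref{np} on $\cc\setminus\ov{\Om^\la}$. Solutions must be harmonic at
$\infty$, and $\nu$ is still the outer normal of $\Om^\la$, with $\pd_\nu$ taken
from the exterior side.

As in \cite[\S8]{BG}, the hypotheses and spaces are defined by inversion. Put
$\iota_a(z)=a+1/(z-a)$, take $a\in\Om$ and $b_\la\in\Om^\la$, and let
$\tilde\Om=\{a\}\cup\iota_a(\cc\setminus\ov\Om)$. We assume that
$\tilde\Gamma^\la=\iota_{b_\la}\circ\Gamma^\la\circ\iota_a$ extends to an embedding
of the closure of $\tilde\Om$, with $\tilde\Gamma^\la(a)=b_\la$. Smoothness
assumptions on $\Gamma$ are understood as assumptions on $\tilde\Gamma$. A family
$h^\la$ belongs to a given class if
\[
h^\la\circ\Gamma^\la\circ\iota_a=(h^\la\circ\iota_{b_\la})\circ\tilde\Gamma^\la
\]
belongs to that class on the closure, or on the boundary, of $\tilde\Om$.

Thus the exterior Dirichlet problem is the interior one for $\tilde\Gamma$, and its
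solution operator is $P_{\tilde\Gamma}$. For the Neumann problem put
$\rho=|\tilde\gamma-\tilde\Gamma(a)|^{-2}$. This is a regular function of
$\tilde\Gamma$, by Lemma~\ref{hol} applied to $1/(\tilde\gamma-\tilde\Gamma(a))$.
Under the inversion, $d\sigma$ becomes $\rho\,d\tilde\sigma$ and the datum $g$
becomes $-\rho g$.

The last statement is valid for our one-sided normal derivatives. Indeed, at
depth $\delta$ the image of a normal segment is within $O(\delta^2)$ of the normal
line. A harmonic function that is continuous up to the boundary has gradient
$o(1/\delta)$ there, so its values on the two curves differ by $o(\delta)$.

Hence the exterior Neumann problem is solvable exactly when $\int g\,d\sigma=0$,
its solution is unique, and its solution operator is
\begin{equation}\label{Next}
g\mapsto v-\frac{\int v\rho|\tilde\gamma'|\,ds}{\int\rho|\tilde\gamma'|\,ds},
\qquad v=N_{\tilde\Gamma}(-\rho g).
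\end{equation}
This operator is regular between the same spaces as $N$.

\section{Main results and proofs}\label{sec6}

\begin{thm}\label{main}
Let $j,k\ge0$ and $0\le l\le k+1$ be integers, let $0<\alpha<1$, and let $\cX$ be
$\cB$ or $\cC$. Let $\Om$ be a bounded domain with $C^{k+1+\alpha}$ boundary, and
let $\{\Gamma^\la\}\in\cX_*^{k+1+\alpha,j}$ be a family of embeddings. The
following hold for the interior problems, and also for the exterior problems of
section~\ref{sec5}.
\begin{enumerate}
\item[(i)] {\bf(Dirichlet problem.)} If $f\in\cC_*^{0,j}$, then \eqref{dp} has a
unique solution for each $\la$, and $u\in\cC_*^{0,j}$.
\item[(ii)] {\bf(Neumann problem.)} If $g\in\cC_*^{0,j}$, then \eqref{np} is
solvable for each $\la$ if and only if $\int g^\la\,d\sigma=0$ for each $\la$. The
solution is then unique, and $v\in\cC_*^{0,j}$.
\item[(iii)] {\bf(H\"older regularity.)} If $f\in\cX_*^{l+\alpha,j}$, then
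$u\in\cX_*^{l+\alpha,j}$. If $g\in\cX_*^{k+\alpha,j}$, then
$v\in\cX_*^{k+1+\alpha,j}$.
\item[(iv)] {\bf(Real analyticity.)} Suppose that $\pd\Om$ is real analytic and
that $\Gamma^\la(z)$ is real analytic on $\ov\Om\times I$. If
$f^\la\circ\gamma^\la$ is real analytic on $\pd\Om\times I$, then
$u^\la\circ\Gamma^\la$ is real analytic on $\ov\Om\times I$. The same holds for
$g$ and $v$. For exterior domains, read $\tilde\Om$ and $\tilde\Gamma$ for $\Om$
and $\Gamma$ and invert the functions.
\end{enumerate}
\end{thm}

\begin{proof}
Existence, uniqueness and the solvability condition are contained in
Proposition~\ref{sol} and section~\ref{sec5}. The other assertions are local in
$\la$, so we may assume that all the embeddings lie in one ball $V$. The
pulled-back solutions are obtained by applying $P$, $N$ or \eqref{Next} to the
pulled-back data. By \eqref{incl}, the embeddings form a $C^j$ curve in $V^\beta$.
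So (i) and (ii) follow from the chain rule and Proposition~\ref{sol}(i) with
exponent $\beta$. Part (iii), which contains Proposition~\ref{model}, follows from
Proposition~\ref{sol}(i) and Lemma~\ref{chain}.

For (iv), take $k=0$. The weight $\rho$ in \eqref{Next} is real analytic in
$(s,\la)$, so it suffices to treat the interior problems. In \eqref{P} and
\eqref{N1} the density has the form $\var^\la=A_{\gamma^\la}^{-1}\psi^\la$, where
$\psi^\la(s)$ is real analytic in $(s,\la)$. By Proposition~\ref{inv},
$\la\mapsto\var^\la\in C^\alpha$ is analytic. Hence so are the scalar coefficients
in \eqref{P} and \eqref{N2}. Let $F^\la$ be the function $F\var^\la$ on $\Om^\la$.
It remains to show that $F^\la(\Gamma^\la(z))$ is real analytic in $(z,\la)$. At
interior points $z$ this is clear from the integral defining $F^\la$.

For boundary points we translate. The map
$(t,\la)\mapsto(\gamma^\la_t,\psi^\la_t)$ is analytic with values in
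$C^{1+\alpha}$. By \eqref{equiv}, for small $t$,
\[
(F^\la\circ\gamma^\la)_t=S_{\gamma^\la_t}A_{\gamma^\la_t}^{-1}\psi^\la_t.
\]
The right side is analytic in $(t,\la)$ with values in $C^\alpha$. Evaluating it at
a point shows that $G(s,\la)=F^\la(\gamma^\la(s))$ is real analytic in $(s,\la)$.

Near a given $(s_0,\la_0)$, extend $G$ and $\gamma$ holomorphically in both
variables. Since $\gamma'\ne0$, the equation $\gamma^\la(s)=w$ has a local
holomorphic solution $s=\Sigma(w,\la)$. For real $\la$, the holomorphic functions
$F^\la$ and $G(\Sigma(\cdot,\la),\la)$ agree on a boundary arc. So they agree in
the part of $\Om^\la$ that lies in a fixed neighborhood of $\gamma^{\la_0}(s_0)$.
Thus $F^\la(\Gamma^\la(z))=G(\Sigma(\Gamma^\la(z),\la),\la)$ near the given point,
and this is real analytic.
\end{proof}

We now recover the theorem in the spaces used by Bertrand and Gong.

\begin{cor}[{\cite[Theorem 9.2]{BG}}]\label{bg}
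Let $0\le j\le k$ and $j\le l\le k+1$. Let $\pd\Om\in C^{k+1+\alpha}$, and let
$\{\Gamma^\la\}\in\cX^{k+1+\alpha,j}$ be a family of embeddings. Then {\rm(i)},
{\rm(ii)} and {\rm(iv)} of Theorem~\ref{main} hold for the interior and exterior
problems. Moreover, $f\in\cX^{l+\alpha,j}$ implies $u\in\cX^{l+\alpha,j}$, and
$g\in\cX^{k+\alpha,j}$ implies $v\in\cX^{k+1+\alpha,j}$.
\end{cor}

\begin{proof}
For each $0\le i\le j$, apply Theorem~\ref{main} with $(k-i,l-i,i)$ in place of
$(k,l,j)$, and use \eqref{unstar}.
\end{proof}

\begin{rem}
The statement in \cite{BG} also records Fredholm's formulae for each fixed $\la$.
Let $U$ and $W$ be the double and single layer potentials, with kernels
$\frac1\pi\pd_{\tau_\zeta}\arg(\zeta-w)$ and $\frac1\pi\log|\zeta-w|$. Let $K$ be
the boundary operator with the first kernel, and let $K^*$ be its transpose. Let
$\phi_1,\dots,\phi_m$ be the basis of $\ker(\mathrm{Id}+K^*)$ dual to
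$e_1,\dots,e_m$, let $\phi_0\in\ker(\mathrm{Id}-K^*)$ have integral $1$, and put
$c_i=\int f\phi_i\,d\sigma$. The formulae are
\begin{align*}
u&=U\var+\textstyle\sum_{i\ge1}d_iW\phi_i,&
(K+\mathrm{Id})\var&=f-\textstyle\sum_{i\ge1}c_ie_i&&\text{(interior)},\\
u&=U\var+c_0,&(K-\mathrm{Id})\var&=f-c_0&&\text{(exterior)},\\
v&=W\var+\text{const},&(K^*\mp\mathrm{Id})\var&=g&&\text{(interior, exterior)},
\end{align*}
where the $d_i$ are determined by $\sum d_iW\phi_i=\sum c_ie_i$ on the boundary.
We have written the signs given by the jump relations. These are textbook facts
about a single domain (\cite[Chapter 3]{Fo}, \cite{Mi}) and assert nothing about
$\la$. We have not used them. By uniqueness they represent the solutions of
Corollary~\ref{bg}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{nrefl}]
Let $\chi(\la)=e^{-1/\la}\sin^2(1/\la)$, with $\chi(0)=0$. Choose
$\eta\in C^\infty(\ov\D)$ that vanishes in a disc $O$ about $1$ and has
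$\eta(-1)=1$. For small $\epsilon>0$, the maps
\[
\Gamma(z,\la)=z-\epsilon\chi(\la)\eta(z)
\]
are embeddings. They are smooth in $(z,\la)$ and equal to $z$ on $O\cap\ov\D$.

Suppose that $R(\Gamma(z,\la),\la)$ is real analytic at $(1,0)$. After shrinking
$O$, the function $R(z,\la)$ is real analytic on $(O\cap\D)\times[0,\delta)$ for
some $\delta>0$. So is its Schwarzian derivative in $z$. When $\la=1/(n\pi)$ we
have $\Om^\la=\D$, so $R(\cdot,\la)$ is a M\"obius map and the Schwarzian
vanishes. These values accumulate at $0$. Hence the Schwarzian vanishes for all
$\la<\delta$.

For such $\la$, therefore, $R(\cdot,\la)$ is a M\"obius map and $\Om^\la$ is a
disc. Its boundary contains an arc of the unit circle, so $\Om^\la=\D$. But
$\Gamma(-1,\la)\notin\ov\D$ whenever $\chi(\la)>0$, a contradiction.
\end{proof}

\end{document}
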